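\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\knn}{\kappa^{\rm nn}}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Critical Exponents in the Polynomial Approximation of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can the $\ell_p$ norm on $\R^d$ be approximated by the $2t$-th root of a form of degree $2t$? The case $p>2$ was recently left open. We find the optimal distortion, within absolute constants, for all $p$, $t$ and $d$. For $2j\le p\le 2j+2$ and $\log d\le t\le d$ its order is $(d/t)^{\gamma}$, where $\gamma=(p-2j)(2j+2-p)/(2p^2)$. Bounded distortion therefore requires degree proportional to $d$, unless $p$ is an even integer. The lower bound comes from a formula that holds for every symmetric norm and every unitarily invariant matrix norm.
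\end{abstract}

\section{Introduction}

Let $\|\cdot\|$ be a norm on $\R^d$, and let $P$ be a {\em form} (a real homogeneous polynomial) of degree $2t$ that is positive away from the origin. The function $P^{1/2t}$ scales like a norm, and we would like to use it in place of $\|\cdot\|$. The error made in doing so is measured by the {\em distortion}
\[
\Delta(P)=\left(\frac{\max_{\|x\|=1}P(x)}{\min_{\|x\|=1}P(x)}\right)^{1/2t}.
\]
This is the least $K$ such that $cP^{1/2t}\le\|\cdot\|\le KcP^{1/2t}$ for some $c>0$. Following the notation of \cite{li}, we study two quantities:
\begin{itemize}
\item[$(a)$] $\knn_t$, the infimum of $\Delta(P)$ over all such forms;
\item[$(b)$] $\kappa_t$, the infimum over those that are sums of squares of forms.
\end{itemize}
Clearly $1\le\knn_t\le\kappa_t$.

For $t=1$ the problem is that of approximating a convex body by an ellipsoid, and John's theorem \cite{john} gives $\kappa_1\le\sqrt d$. In 2003 Barvinok \cite{barvinok} extended this to all degrees, showing that every norm satisfies
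\begin{equation}
\kappa_t\le\binom{d+t-1}{t}^{1/2t}.
\label{eq:barvinok}
\end{equation}
The right side is of order $\sqrt{d/t}$ for $t\le d$, and it is at most $2$ for $t\ge d$.

Li \cite{li} recently showed that the order in (\ref{eq:barvinok}) is attained by the $\ell_1$ norm. For the norms $\|x\|_p=(\sum_i|x_i|^p)^{1/p}$ in general, the following is proved in \cite[Theorem~3.10]{li}.

\begin{quote}
($\ell_p$ BOUNDS): {\em Let $1\le t\le d$. If $p=2j$ for an integer $j$ dividing $t$, then $\kappa_t=1$. For every $p$ we have $\kappa_1=d^{|1/2-1/p|}$. If $1\le p\le2$, then
\begin{equation}
\frac1{\sqrt{2e}}\left(\frac dt\right)^{1/p-1/2}\le\knn_t\le\kappa_t\le d^{1/p-1/2}.
\label{eq:li}
\end{equation}}
\end{quote}

\noindent
Determining the distortion for $p>2$ is left as an open problem in \cite[Section~3.5]{li}.

For $p>2$ and $t\ge2$, the earlier lower bounds that we know of are qualitative. Kurzweil \cite{kurzweil} showed that, if $p$ is not an even integer, the infinite-dimensional space $\ell_p$ has no continuous polynomial that vanishes at the origin and is bounded below by a positive constant on the unit sphere. By compactness, $\knn_t\to\infty$ when $t$ is fixed and $d\to\infty$. This can also be read off from the description of the symmetric polynomials on $\ell_p$ in \cite{ns,ggj}. These results give no rate in $d$, and they do not cover degrees that grow with $d$.

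Here we solve the problem, up to absolute constants, in the whole range of $p$, $t$ and $d$. For fixed $1\le p<\infty$ the answer takes one of two forms:
\begin{itemize}
\item If $p$ is an even integer, the distortion is bounded once $t\ge\log d$. For smaller $t$ it depends on the remainder of $t$ modulo $p/2$.
\item If $2j<p<2j+2$ for an integer $j\ge0$, the distortion is of order $(d/t)^{\gamma(p)}$ for all $t$ between a constant and $d$, where
\begin{equation}
\gamma(p)=\frac{(p-2j)(2j+2-p)}{2p^2},\qquad j=\lfloor p/2\rfloor.
\label{eq:gamma}
\end{equation}
\end{itemize}
[Throughout, `$\log$' is the natural logarithm and $u_+=\max\{u,0\}$.] For $p<2$ we have $\gamma(p)=1/p-1/2$, so the gap in (\ref{eq:li}) is closed as well.

Two examples show why the answer for $p>2$ is not simply the distance to the nearest even norm.

\begin{example}[The $\ell_3$ Norm]
Approximating $\|\cdot\|_3$ by $\|\cdot\|_2$ gives distortion $d^{1/6}$, and approximating it by $\|\cdot\|_4$ gives $d^{1/12}$. A product of the two does better. By the Cauchy--Schwarz and H\"older inequalities,
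\[
\|x\|_3^6\le\|x\|_2^2\,\|x\|_4^4\le d^{1/3}\|x\|_3^6,
\]
so $\kappa_3\le d^{1/18}$. Since $\gamma(3)=1/18$, our results show that no form of bounded degree improves on this sextic by more than a constant factor.
\end{example}

\begin{example}[The $\ell_4$ Norm in Degree Six]
As approximations to $\|\cdot\|_4$, the forms $\|x\|_6^6$ and $\|x\|_2^2\|x\|_4^4$ both have distortion $d^{1/12}$. When scaled to lie below $\|x\|_4^6$, the first is exact on the coordinate vectors and the second on $(1,\ldots,1)$. Combining forms of the two kinds helps, and the optimal distortion turns out to be of order $d^{1/24}$.
\end{example}

The main difficulty is the lower bound, since a form of high degree might do better through cancellation between its terms. In the next section we show (Theorem~1) that for a symmetric norm cancellation gains at most a constant factor. This yields a formula for the distortion, which we evaluate for $\ell_p$ in Theorem~2 and transfer to matrix norms in Theorem~3. The proofs are in Section~III and the Appendix.

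\section{Results}

A {\em partition} $\lambda$ of $t$ is a nonincreasing list $(\lambda_1,\ldots,\lambda_n)$ of positive integers with sum $t$. Let $\Pi$ be the set of partitions of $t$ with at most $d$ parts. For $t\le d$ this is the set of all partitions of $t$, and in every case $|\Pi|\le2^t$. For $\lambda\in\Pi$, the {\em monomial symmetric polynomial} $m_\lambda(y_1,\ldots,y_d)$ is the sum of all distinct monomials $y_{i_1}^{\lambda_1}\cdots y_{i_n}^{\lambda_n}$ with distinct indices $i_1,\ldots,i_n$. For $x\in\R^d$ we write $x^2=(x_1^2,\ldots,x_d^2)$. Then $m_\lambda(x^2)$ is a sum of squares of monomials of degree $t$.

\subsection{Symmetric Norms}

A norm on $\R^d$ is {\em symmetric} if it is invariant under permutations and sign changes of the coordinates. Given such a norm, define $M_\lambda$ and $\mu_t$ by
\begin{equation}
M_\lambda=\max_{\|x\|\le1}m_\lambda(x^2),\qquad
\mu_t^{-2t}=\min_{\|x\|=1}\ \max_{\lambda\in\Pi}\ \frac{m_\lambda(x^2)}{M_\lambda}.
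\label{eq:mu}
\end{equation}
Thus $\mu_t$ is large when there is a unit vector at which every $m_\lambda(x^2)$ is far below its maximum. Its definition involves no optimization over the coefficients of a form.

\begin{theorem}
For every symmetric norm on $\R^d$ and every $t\ge1$,
\[
\frac{\mu_t}{5}\le\knn_t\le\kappa_t\le\sqrt2\,\mu_t.
\]
The upper bound is achieved by $\sum_{\lambda\in\Pi}m_\lambda(x^2)/M_\lambda$.
\end{theorem}

\subsection{The $\ell_p$ Norms}

Fix $1\le p<\infty$ and put $\alpha=p/2$. The total amounts by which the parts of a partition fall short of $\alpha$ and exceed $\alpha$ are
\[
a(\lambda)=\sum_l(\alpha-\lambda_l)_+,\qquad b(\lambda)=\sum_l(\lambda_l-\alpha)_+.
\]
For $s\in[0,1]$ let $c_s(\lambda)=(1-s)\,a(\lambda)+s\,b(\lambda)$, and define
\begin{equation}
\Gamma=\max_{0\le s\le1}\ \min_{\lambda}\ c_s(\lambda),\qquad
\gamma_t(p)=\frac{\Gamma}{pt},
\label{eq:Gamma}
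\end{equation}
where the minimum is over all partitions of $t$. The exponent $\gamma_t(p)$ does not depend on $d$.

\begin{theorem}
For the $\ell_p$ norm on $\R^d$, with $1\le p<\infty$ and $1\le t\le d$,
\[
\frac1{33}\left(\frac dt\right)^{\gamma_t(p)}\le\knn_t\le\kappa_t\le62\left(\frac dt\right)^{\gamma_t(p)}.
\]
The upper bound is achieved by the coefficient $P^*(x)$ of $u^t$ in
\begin{equation}
\prod_{i=1}^d\left(1+\sum_{k=1}^t\rho_k\,u^kx_i^{2k}\right),\qquad
\rho_k=\begin{cases}(d/t)^{k/\alpha-1},&k<\alpha,\\ (k/\alpha)^{-k/\alpha},&k\ge\alpha.\end{cases}
\label{eq:form}
\end{equation}
\end{theorem}

Next we evaluate the exponent. Let $j=\lfloor p/2\rfloor$ and let $\gamma(p)$ be as in (\ref{eq:gamma}), so that $\gamma(p)=0$ exactly when $p$ is an even integer.

\begin{proposition}\mbox{}
\begin{itemize}
\item[$(i)$] For all $p\ge1$ and $t\ge1$, we have $\gamma(p)\le\gamma_t(p)\le\gamma(p)+1/(2t)$.
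\item[$(ii)$] If $p<2$, then $\gamma_t(p)=\gamma(p)$ for all $t$. If $p>2$ is not an even integer, then $\gamma_t(p)=\gamma(p)$ whenever
\[
t\ge p\,\max\left\{\frac{j}{p-2j},\ \frac{j+1}{2j+2-p}\right\}.
\]
\item[$(iii)$] If $p=2j$, $t\ge j$, and $r\in\{0,\ldots,j-1\}$ is the remainder of $t$ modulo $j$, then $\gamma_t(p)=r(j-r)/(2j^2t)$.
\item[$(iv)$] If $t\le p/2$, then $\gamma_t(p)=1/(2t)-1/p$.
\end{itemize}
\end{proposition}

Part $(iii)$ with $j=2$ and $t=3$ gives the exponent $1/24$ of Example~2. Part $(i)$ has the following consequence.

\begin{corollary}
Consider the $\ell_p$ norm on $\R^d$, $1\le p<\infty$.
\begin{itemize}
\item[$(a)$] If $\log d\le t\le d$, then $\frac1{33}(d/t)^{\gamma(p)}\le\knn_t\le\kappa_t\le103\,(d/t)^{\gamma(p)}$.
\item[$(b)$] If $p$ is not an even integer, then every form of degree $2t$ with distortion at most $K$ has $t\ge(33K)^{-1/\gamma(p)}\,d$.
\end{itemize}
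\end{corollary}

{\sl Remark.} By (\ref{eq:barvinok}), degree $2d$ suffices to approximate any norm on $\R^d$ with distortion $2$. Part $(b)$ says that every $\ell_p$ norm with $p$ finite and not even requires a degree of this same order. Among the exponents $p\ge2$, the value of $\gamma(p)$ is largest at $p=8/3$, where it is $1/16$. Letting $p\to\infty$ in Theorem~2 and using Proposition~1$(iv)$ gives the order $(d/t)^{1/2t}$ for $\ell_\infty$. We have not tried to optimize the constants, and we do not claim that $P^*$ is convex.

\subsection{Matrix Norms}

Let $d\le d'$, and let $\sigma(X)\in\R^d$ be the vector of singular values of a real $d\times d'$ matrix $X$. By a theorem of von Neumann, the unitarily invariant norms are exactly the functions $X\mapsto\|\sigma(X)\|$ with $\|\cdot\|$ symmetric (see \cite[Chapter~IV]{bhatia}). The $\ell_p$ norm gives the Schatten $p$-norm. Although the dimension is now $dd'$, the distortion has the same order as in dimension $d$.

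\begin{theorem}
Let $\|\cdot\|$ be a symmetric norm on $\R^d$, with $\mu_t$ as in (\ref{eq:mu}). For the norm $X\mapsto\|\sigma(X)\|$ on $d\times d'$ matrices and every $t\ge1$,
\[
\frac{\mu_t}{5}\le\knn_t\le\kappa_t\le\sqrt2\,\mu_t.
\]
The bounds of Theorem~2 and Corollary~1 hold, with the same constants, for the Schatten $p$-norm.
\end{theorem}

\begin{example}[The Nuclear Norm]
For the Schatten $1$-norm on $d\times d$ matrices and $t\le d$, the general bound (\ref{eq:barvinok}) is of order $d/\sqrt t$. By Theorem~3 the true order is $\sqrt{d/t}$.
\end{example}

\section{Proofs}

\subsection{Preliminaries}

We begin with a standard bound for the complexification of a form, which goes back to Visser \cite{visser}. A short proof is included in the Appendix.

\begin{lemma}
If $Q$ is a form of degree $m$ with $|Q|\le1$ on $[-1,1]^d$, then $|Q(w)|\le2^m$ for all $w\in\mathbb C^d$ with $\max_i|w_i|\le1$.
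\end{lemma}

The next lemma is the step that rules out cancellation. It bounds each term of a symmetric form separately, with a constant that does not depend on $d$.

\begin{lemma}
Let $\|\cdot\|$ be a symmetric norm, and suppose that $P(x)=\sum_{\lambda\in\Pi}C_\lambda m_\lambda(x^2)$ satisfies $|P|\le1$ on its unit ball. Then
\[
|C_\lambda|\,M_\lambda\le12^t\qquad\mbox{for all }\lambda\in\Pi.
\]
\end{lemma}

{\em Proof:} Fix $x$ with $\|x\|\le1$. The unit ball is convex and invariant under sign changes, so it contains $(w_1x_1,\ldots,w_dx_d)$ for every $w\in[-1,1]^d$. Apply Lemma~1 to $Q(w)=P(w_1x_1,\ldots,w_dx_d)$. Every complex number of modulus one is the square of another, so
\begin{equation}
\Big|\sum_{\lambda\in\Pi} C_\lambda\, m_\lambda(\xi_1x_1^2,\ldots,\xi_dx_d^2)\Big|\le4^t
\qquad\mbox{whenever }|\xi_1|=\cdots=|\xi_d|=1.
\label{eq:torus}
\end{equation}

We now choose the $\xi_i$ at random, with prescribed moments. (Averaging against a positive trigonometric polynomial is a classical device, familiar from the use of Riesz products.) Let $\zeta_1,\ldots,\zeta_t$ be complex numbers with $|\zeta_k|\le3^{-k}$. Since $2\sum_{k\le t}3^{-k}<1$, the function
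\[
1+\sum_{k=1}^t\left(\zeta_k\,\xi^{-k}+\overline{\zeta_k}\,\xi^{k}\right)
\]
is a probability density with respect to the uniform distribution on the circle $|\xi|=1$. Under this density $E[\xi^k]=\zeta_k$ for $1\le k\le t$.

Let $\xi_1,\ldots,\xi_d$ be independent with this law. The indices in each monomial of $m_\lambda$ are distinct, so taking expectations in (\ref{eq:torus}) gives
\[
\Big|\sum_{\lambda\in\Pi} C_\lambda\,m_\lambda(x^2)\,\zeta_{\lambda_1}\cdots\zeta_{\lambda_n}\Big|\le4^t.
\]
The sum is a polynomial in $\zeta_1,\ldots,\zeta_t$, and different partitions contribute different monomials to it. Cauchy's estimate on the polydisc $\{|\zeta_k|\le3^{-k}\}$ therefore yields
\[
|C_\lambda|\,m_\lambda(x^2)\,3^{-\lambda_1-\cdots-\lambda_n}\le4^t.
\]
The parts of $\lambda$ sum to $t$, and maximizing over $x$ completes the proof. \qed

\medskip

For matrices we also need the following fact.

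\begin{lemma}
For every $\lambda\in\Pi$, the function $X\mapsto m_\lambda(\sigma(X)^2)$ is a sum of squares of forms of degree $t$ in the entries of $X$.
\end{lemma}

{\em Proof:} Put $A_k=(XX^T)^{k/2}$ for even $k$ and $A_k=(XX^T)^{(k-1)/2}X$ for odd $k$. The entries of $A_k$ are forms of degree $k$, and $A_kA_k^T=(XX^T)^k$. Hence
\[
\det\Big(I+\sum_{k=1}^tu_kA_kA_k^T\Big)=\prod_{i=1}^d\Big(1+\sum_{k=1}^tu_k\,\sigma_i(X)^{2k}\Big).
\]
Let $n_k$ be the number of parts of $\lambda$ equal to $k$, and compare the coefficients of $\prod_ku_k^{n_k}$. On the right the coefficient is $m_\lambda(\sigma(X)^2)$. On the left, by the Cauchy--Binet formula, it is the sum of the squares of those $d\times d$ minors of $[\,I\,|\,A_1\,|\cdots|\,A_t\,]$ that use exactly $n_k$ columns of $A_k$ for each $k$. Each of these minors is a form of degree $\sum_kkn_k=t$. \qed

\subsection{Proof for Symmetric Norms}

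{\em Proof of Theorem 1:} The form $\sum_\lambda m_\lambda(x^2)/M_\lambda$ is a sum of squares. By (\ref{eq:mu}), its values on the unit sphere lie between $\mu_t^{-2t}$ and $|\Pi|\le2^t$. Its distortion is therefore at most $\sqrt2\,\mu_t$.

For the lower bound, let $P$ be any form of degree $2t$ with distortion $K$, scaled so that
\[
K^{-2t}\le P\le1\qquad\mbox{on the unit sphere.}
\]
Averaging $P$ over all permutations and sign changes preserves these inequalities. We may thus assume that $P$ is a symmetric polynomial in $x_1^2,\ldots,x_d^2$, that is, $P(x)=\sum_{\lambda\in\Pi}C_\lambda m_\lambda(x^2)$. Let $x$ attain the minimum in (\ref{eq:mu}). By Lemma~2,
\[
K^{-2t}\le P(x)\le12^t\sum_{\lambda\in\Pi}\frac{m_\lambda(x^2)}{M_\lambda}\le24^t\mu_t^{-2t}.
\]
Hence $K\ge\mu_t/\sqrt{24}\ge\mu_t/5$. \qed

\subsection{Proofs for the $\ell_p$ Norms}

Write $D=d/t\ge1$, and recall that $\alpha=p/2\ge1/2$. To a vector $x$ we attach the {\em masses} $z_i=|x_i|^p$, so that $x_i^{2k}=z_i^{k/\alpha}$. It is convenient to replace the unit sphere by
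\[
S=\Big\{x:\ \sum_iz_i=t\Big\},
\]
and to take $M_\lambda$ to be the maximum of $m_\lambda(x^2)$ over $\sum_iz_i\le t$. By homogeneity this changes neither the distortions nor $\mu_t$. For a partition $\lambda$ of $t$ with $n$ parts we will use the identity
\begin{equation}
n-\frac t\alpha=\frac{a(\lambda)-b(\lambda)}{\alpha}.
\label{eq:balance}
\end{equation}
Note also that $D^{\Gamma/\alpha}=D^{2t\gamma_t(p)}$.

\medskip

{\em Proof of Theorem 2, lower bound:} We bound each $M_\lambda$ from below using a vector whose coordinates have two sizes. We then exhibit one vector, constant on its support, at which all the $m_\lambda$ are small. Such flat vectors also underlie the bound (\ref{eq:li}) of \cite{li}.

Suppose $\lambda$ has $n_+$ parts of size at least $\alpha$ and $n_-$ smaller parts. Take $z_i=1/2$ for $i\le n_+$ and $z_i=1/(2D)$ for the other $i$. The total mass is at most $n_+/2+t/2\le t$.

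Place the large parts, in order, on the first $n_+$ coordinates. Place the small parts, in order, on any $n_-$ of the remaining coordinates. This gives $\binom{d-n_+}{n_-}$ distinct monomials of $m_\lambda(x^2)$. The small parts sum to $\alpha n_--a(\lambda)$, so each of these monomials has the value $2^{-t/\alpha}D^{a(\lambda)/\alpha-n_-}$. Since $n_++n_-\le t\le d$, for $n_-\ge1$ we have
\[
\binom{d-n_+}{n_-}\ge\left(\frac{d-n_+}{n_-}\right)^{n_-}\ge\left(\frac{d-n_+}{t-n_+}\right)^{n_-}\ge D^{n_-}.
\]
The binomial coefficient equals $D^{n_-}$ when $n_-=0$. In both cases,
\begin{equation}
M_\lambda\ge2^{-t/\alpha}D^{a(\lambda)/\alpha}\ge4^{-t}D^{a(\lambda)/\alpha}.
\label{eq:Mlower}
\end{equation}

Now let $s$ attain the maximum in (\ref{eq:Gamma}), and put $L=\lceil tD^s\rceil$. Then $t\le L\le d$ and $D^s\le L/t\le2D^s$. Let $x\in S$ have $L$ masses equal to $t/L$ and the others equal to zero.

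If $\lambda$ has $n$ parts, a nonvanishing monomial of $m_\lambda(x^2)$ is specified by $n$ of these $L$ coordinates and an ordered list of $n$ positive integers with sum $t$. The number of such monomials is at most
\[
2^t\binom Ln\le2^t\,\frac{t^n}{n!}\left(\frac Lt\right)^n\le(2e)^t\left(\frac Lt\right)^n.
\]
Each has the value $(t/L)^{t/\alpha}$. Using $n\le t$ and (\ref{eq:balance}), we get
\[
m_\lambda(x^2)\le(2e)^t(L/t)^{n-t/\alpha}\le(4e)^t\,D^{s[a(\lambda)-b(\lambda)]/\alpha}.
\]
Dividing by (\ref{eq:Mlower}) shows that, for every $\lambda$,
\[
\frac{m_\lambda(x^2)}{M_\lambda}\le(16e)^tD^{-c_s(\lambda)/\alpha}\le(16e)^tD^{-\Gamma/\alpha}.
\]
Thus $\mu_t\ge D^{\gamma_t(p)}/(4\sqrt e)$. Since $20\sqrt e<33$, the lower bound follows from Theorem~1. \qed

\medskip

{\em Proof of Theorem 2, upper bound:} Expanding (\ref{eq:form}) gives
\[
P^*(x)=\sum_{\lambda\in\Pi}\rho(\lambda)\,m_\lambda(x^2),\qquad\rho(\lambda)=\prod_l\rho_{\lambda_l},
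\]
so $P^*$ is a sum of squares. We will show that
\begin{equation}
16^{-t/\alpha}D^{-\Gamma/\alpha}\le P^*(x)\le(2e^2)^t\qquad\mbox{for all }x\in S.
\label{eq:sandwich}
\end{equation}
This gives $\Delta(P^*)\le\sqrt2\,e\,16^{1/p}D^{\gamma_t(p)}\le62\,D^{\gamma_t(p)}$, as required.

For the right-hand inequality, we claim that for all $k\ge1$ and $z\ge0$,
\begin{equation}
\rho_k\,z^{k/\alpha}\le e^z-1+1/D.
\label{eq:term}
\end{equation}
Put $v=k/\alpha$. If $v<1$, the left side is $z^v(1/D)^{1-v}\le z+1/D$. If $v\ge1$, it is $(z/v)^v$. For $z\le1$ this is at most $z$. For $z\ge1$, maximizing over $v$ shows that it is at most $e^{z/e}\le e^{z/2}\le e^z-1$. This proves (\ref{eq:term}).

The product in (\ref{eq:form}) has nonnegative coefficients as a polynomial in $u$. Setting $u=1/2$ and using (\ref{eq:term}), we obtain
\[
2^{-t}P^*(x)\le\prod_{i=1}^d\left(e^{z_i}+1/D\right)\le\prod_{i=1}^de^{z_i+1/D}=e^{2t}.
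\]

For the left-hand inequality in (\ref{eq:sandwich}), call a coordinate {\em heavy} if $z_i\ge1/4$ and {\em light} if $0<z_i<1/4$. One of the two classes has total mass at least $t/2$.

{\em Case 1: the heavy coordinates have mass at least $t/2$.} Here a single monomial of $P^*$ is large enough.

Suppose first that $t<\alpha$. Then $\Gamma=\alpha-t$ by Proposition~1$(iv)$, and for any heavy $i$,
\[
P^*(x)\ge\rho_t\,z_i^{t/\alpha}\ge4^{-t/\alpha}D^{-\Gamma/\alpha}.
\]

Suppose next that $t\ge\alpha$. Put $J=\lceil\alpha\rceil$, so that $J\le t$ and $J\le2\alpha$. For heavy $i$ we have $\lceil2z_i\rceil\le4z_i$, and these ceilings add up to at least $t$. So we can choose integers $0\le q_i\le4z_i$, supported on the heavy coordinates, with sum $\lfloor t/J\rfloor\ge1$. Set $\beta_i=Jq_i$, and then add the remainder of $t$ modulo $J$ to one nonzero $\beta_i$. Now $\sum_i\beta_i=t$, and every nonzero $\beta_i$ satisfies
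\[
\alpha\le\beta_i\le2Jq_i\le16\,\alpha z_i.
\]
Keeping only the monomial $\prod_ix_i^{2\beta_i}$ gives
\[
P^*(x)\ge\prod_{i:\,\beta_i>0}\left(\frac{\alpha z_i}{\beta_i}\right)^{\beta_i/\alpha}\ge16^{-t/\alpha}.
\]
This suffices because $\Gamma\ge0$.

{\em Case 2: the light coordinates have mass at least $t/2$.} Form a group by collecting light coordinates until their mass first reaches $1/4$, and repeat with the unused coordinates. Each group has mass less than $1/2$, so we can form $t$ disjoint groups $G_1,\ldots,G_t$. Let $Z_g\ge1/4$ be the mass of $G_g$, and let $h_g$ be the entropy of the probability vector $\pi_i=z_i/Z_g$, $i\in G_g$. By Jensen's inequality, for every $v>0$,
\begin{equation}
\sum_{i\in G_g}z_i^v=Z_g^v\sum_{i\in G_g}\pi_i\,e^{(v-1)\log\pi_i}\ge4^{-v}e^{(1-v)h_g}.
\label{eq:jensen}
\end{equation}
The average entropy $h=t^{-1}\sum_gh_g$ satisfies
\[
0\le h\le\frac1t\sum_g\log|G_g|\le\log D,
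\]
so $h=s\log D$ for some $s\in[0,1]$.

Among the partitions of $t$ that minimize $c_s$, let $\lambda$ be one with the largest number $n$ of parts. Then $c_s(\lambda)\le\Gamma$. Every part of $\lambda$ is less than $2J$, where $J=\lceil\alpha\rceil$. Indeed, splitting a part $k\ge2J$ into $J$ and $k-J$ would leave $a(\lambda)$ unchanged and decrease $b(\lambda)$, contradicting the choice of $\lambda$. So the numbers $v_l=\lambda_l/\alpha$ are at most $4$. They sum to $t/\alpha$, and hence
\begin{equation}
\rho(\lambda)=D^{-a(\lambda)/\alpha}\prod_{l:\,v_l\ge1}v_l^{-v_l}\ge4^{-t/\alpha}D^{-a(\lambda)/\alpha}.
\label{eq:rho}
\end{equation}

Let $\tau$ be an injection from $\{1,\ldots,n\}$ into $\{1,\ldots,t\}$. The groups are disjoint, so the product $\prod_l\sum_{i\in G_{\tau(l)}}x_i^{2\lambda_l}$ expands into distinct monomials of $m_\lambda(x^2)$. By (\ref{eq:jensen}),
\[
\log m_\lambda(x^2)\ge-\frac t\alpha\log4+\sum_{l=1}^n(1-v_l)\,h_{\tau(l)}.
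\]
Average this over all injections $\tau$. Each $h_{\tau(l)}$ has mean $h$, so by (\ref{eq:balance}),
\[
m_\lambda(x^2)\ge4^{-t/\alpha}e^{h(n-t/\alpha)}=4^{-t/\alpha}D^{s[a(\lambda)-b(\lambda)]/\alpha}.
\]
Together with (\ref{eq:rho}), this gives
\[
P^*(x)\ge\rho(\lambda)\,m_\lambda(x^2)\ge16^{-t/\alpha}D^{-c_s(\lambda)/\alpha}\ge16^{-t/\alpha}D^{-\Gamma/\alpha},
\]
and (\ref{eq:sandwich}) is proved. \qed

\medskip

Proposition~1 is an elementary calculation with (\ref{eq:Gamma}), and it is carried out in the Appendix.

\medskip

{\em Proof of Corollary 1:} By Theorem~2 and Proposition~1$(i)$, for all $t\le d$,
\[
\frac1{33}D^{\gamma(p)}\le\knn_t\le\kappa_t\le62\,D^{\gamma(p)}D^{1/2t}.
\]
If $t\ge\log d$ then $D^{1/2t}\le\sqrt e$, and $62\sqrt e<103$. This gives $(a)$. The first inequality gives $(b)$ for $t\le d$, and $(b)$ is trivial for $t>d$. \qed

\subsection{Proof for Matrix Norms}

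{\em Proof of Theorem 3:} The diagonal matrices form a subspace isometric to $(\R^d,\|\cdot\|)$. Restricting a form to a subspace cannot increase its distortion, so all the lower bounds carry over.

The forms used for the upper bounds in Theorems~1 and~2 are of the type $P(x)=\sum_\lambda C_\lambda m_\lambda(x^2)$ with $C_\lambda\ge0$. By Lemma~3, $X\mapsto P(\sigma(X))$ is a form of degree $2t$ and a sum of squares. Its values on the unit sphere of the matrix norm are exactly the values of $P$ on the unit sphere of $\|\cdot\|$. It therefore has the same distortion as $P$. \qed

\section*{Appendix}

{\em Proof of Lemma 1:} For real $\phi$, the vector $(e^{{\rm i}\phi}w+e^{-{\rm i}\phi}\overline w)/2$ lies in $[-1,1]^d$. The value of $Q$ at this vector is thus a trigonometric polynomial in $\phi$ of modulus at most one. Its coefficient of $e^{{\rm i}m\phi}$ is $2^{-m}Q(w)$, and every Fourier coefficient of such a function has modulus at most one. \qed

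\medskip

{\em Proof of Proposition 1:} Write $\alpha=j+\theta$ with $0\le\theta<1$, and put
\[
\delta=\frac{\theta(1-\theta)}{\alpha},\qquad s^*=\frac{\theta(j+1)}{\alpha}.
\]
Then $\gamma(p)=\delta/p$ and $1-s^*=j(1-\theta)/\alpha$, so $s^*\in[0,1]$. We have $c_s(\lambda)=\sum_lf_s(\lambda_l)$, where
\[
f_s(k)=(1-s)(\alpha-k)_++s\,(k-\alpha)_+.
\]

$(i)$ The function $f_{s^*}$ is convex, and it agrees with $k\mapsto k\delta$ at $k=j$ and at $k=j+1$. Hence $f_{s^*}(k)\ge k\delta$ for every integer $k$. Summing over the parts of any partition gives $\Gamma\ge t\delta$, which is the lower bound.

If $j=0$, the partition $(1,\ldots,1)$ has $c_s\le t(1-\alpha)=t\delta$ for all $s$. So $\Gamma=t\delta$, which also proves the first statement of $(ii)$.

Now let $j\ge1$. For $s\ge s^*$ we have $f_s(j)\le j\delta$, and we use as many parts of size $j$ as possible. For $s<s^*$ we have $f_s(j+1)\le(j+1)\delta$, and we use as many parts of size $j+1$ as possible. In either case at most one part is left over. Its size is at most $j\le\alpha$, so it contributes at most $\alpha$. Therefore $\Gamma\le t\delta+\alpha$, which is the upper bound.

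$(ii)$ Let $j\ge1$ and $\theta>0$. The condition on $t$ says that the intervals $[t/(j+1),\,t/\alpha]$ and $[t/\alpha,\,t/j]$ both have length at least one. Choose an integer $n$ from each. For each of the two choices, $t$ has a partition into $n$ parts of sizes $j$ and $j+1$.

For such a partition, $c_s$ is affine in $s$ and equals $t\delta$ at $s^*$. Its slope is $b(\lambda)-a(\lambda)=t-n\alpha$, which is nonnegative for the first choice and nonpositive for the second. So for every $s$ one of the two partitions has $c_s\le t\delta$. With $(i)$, this gives $\Gamma=t\delta$.

$(iii)$ Here $\alpha=j$ and $t=qj+r$ with $q\ge1$. If $r=0$, the partition $(j,\ldots,j)$ shows that $\Gamma=0$. Suppose $r>0$. A partition with $n$ parts has $b(\lambda)-a(\lambda)=t-nj$. So $b(\lambda)\ge r$ if $n\le q$, and $a(\lambda)\ge j-r$ if $n>q$. The partitions $(j+r,j,\ldots,j)$ and $(j,\ldots,j,r)$ have $(a,b)=(0,r)$ and $(a,b)=(j-r,0)$, respectively. Hence
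\[
\Gamma=\max_{0\le s\le1}\min\{sr,\ (1-s)(j-r)\}=\frac{r(j-r)}{j}.
\]

$(iv)$ If $t\le\alpha$, every partition with $n$ parts has $b(\lambda)=0$ and $a(\lambda)=n\alpha-t$. The minimum is attained at $n=1$ and the maximum at $s=0$, so $\Gamma=\alpha-t$. \qed

\end{document}
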